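\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{{\cal P}}
\newcommand{\head}[1]{\vskip 5mm\noindent{\large\bf #1}\par\vskip 2mm}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Schwinger equation with positivity as boundary condition:
a geometrically convergent scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first $N+1$ Dyson equations of a self-interacting scalar field
are closed by positivity and a minimal norm condition. The resulting
approximant is unique and reproduces the perturbative propagator
through order $N$. At every positive coupling it converges to the
exact Green functions, with error at most $2^{-N/4+o(N)}$. We prove
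this in the continuum for the local theory in two dimensions and for
smooth nonlocal interactions in three. The interaction is confined to
a bounded region, which in two dimensions may grow with $N$. On a
finite lattice of any dimension positivity alone gives the same rate,
for either sign of the bare squared mass. An example shows that
positivity cannot give a rate faster than geometric.
\end{abstract}

\head{Introduction}

Calculations beyond perturbation theory often keep finitely many
Dyson equations. These contain more Green functions than they
determine. The reason is that the coupling multiplies the highest
derivative in the Schwinger equation, so the interacting equation
needs a boundary condition which the free one does not \cite{BCS,RS}.
The problem is to find a condition which can be imposed at a finite
order and which provably leads to the physical solution as the order
grows.

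Rochev and Saponov \cite{RS} proposed a scheme for the complex scalar
field. At step $N$ they keep $N+1$ equations, place the remainder of
perturbation theory on the right-hand side, and set the connected
$(N+2)$-particle function to zero. They found non-perturbative
solutions at $N=0$. They left open both convergence and the choice of
the physical solution.

The difficulty is visible in zero dimensions. The equations for
$G_n=\langle|\phi|^{2n}\rangle$ are
\be
\lb G_{n+2}+m^2G_{n+1}=(n+1)G_n. \label{zero}
\ee
Up to normalization they have the family of solutions
\be
G_n=\int_0^\infty x^n\omega\,dx+\tau\int_{-\infty}^0x^n\omega\,dx,
\qquad \omega(x)=e^{-m^2x-\lb x^2/2}, \label{family}
\ee
and the physical one is $\tau=0$. The first equation of the scheme of
\cite{RS} sets $\lb G_2+m^2G_1-1$ equal to the term of order
$\lb^{N+1}$ in the perturbation series of $\lb G_2=1-m^2G_1$. By
(\ref{zero}), the series of $G_1$ is that of the continued fraction
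$1/(m^2+2\lb/(m^2+3\lb/\cdots))$. The term in question therefore has
modulus at least $(N+2)!\,(\lb/m^4)^{N+1}$, and the approximants to
$G_1$ and $G_2$ cannot both converge. When the remainder is dropped
and the highest connected function is still set to zero, calculations
in zero dimensions give limits different from the exact values
\cite{BKK}.

Other conditions do better. The null state condition of Li \cite{Li}
gives accurate numerical results in zero and one dimension. For the
zero-dimensional quartic model with $m^2>0$, Fiol, Gij\'on and
Lejarza Alonso \cite{FGL} proved convergence of a linear truncation.
Berenstein and Garc\'\i a Mart\'\i nez \cite{BG} obtained an error
$e^{-c\sqrt N}$ for the same model from a weak form of positivity.
The source Galerkin method applies to field theories, but there its
convergence was only conjectured \cite{SG}.

Positivity is known to select one solution of the untruncated
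equations in finitely many variables \cite{dM}. It is also the basis
of the semidefinite bootstrap \cite{AK,Lin}. For lattice spins with
finitely many values, convergence of the bootstrap was proved by Cho
and Sun \cite{CS}, and rates under mixing assumptions by Fawzi and
Fawzi \cite{FF}. We know of no earlier rate of convergence for a
truncation of the Dyson system of an interacting continuum field
theory in $d\ge2$.

Here we obtain such a rate for the model of \cite{RS}, with the same
unknown functions and the same number of equations at each step. The
error is at most $2^{-N/4+o(N)}$. The coupling, the mass, the volume
and the lattice spacing, if there is one, enter only the term $o(N)$.

The main tool is an exact formula for the difference of any two
solutions of the truncated system. It comes from rotating two copies
of the field into each other. Duplicated variables are familiar from
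correlation inequalities \cite{Gin}, and the quarter turn from the
Maurey--Pisier proof of Gaussian concentration \cite{Pis}. We also
use Nelson's cutoff decomposition \cite{Sim}, H\"older inequalities
proved by sums of squares \cite{BKS}, and a parameter which grows
with the order, as in optimized expansions \cite{BDJ}.

Part~1 defines the scheme and proves the error estimate under a
stability condition on the interaction. Part~2 verifies this condition
for $d=2$, for $d=3$ and on the lattice, and gives the lower bound.
The limits of the results are discussed in the Conclusion.

\head{1. Schwinger Equation and Positive Approximants}

Let $\phi$ be a complex scalar field in $d$-dimensional Euclidean
space. Its free propagator is $\Delta_c=(m^2-\partial^2)^{-1}$ with
$m^2>0$, and $\mu_0$ is the corresponding Gaussian measure. The
interaction is
\be
V=\frac12\int dx\,dy\,\lb(xy):\!|\phi(x)|^2|\phi(y)|^2\!:\,,\qquad
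\lb(xy)=g(x)w(x-y)g(y). \label{V}
\ee
Here $0\le g\le1$ vanishes outside a bounded set $\Lambda$, and $w$
is a non-negative, positive definite measure. The local theory has
$w=\lb\delta$. Normal ordering subtracts the first order mass
operator, called $\Sigma_c$ in \cite{RS}.

More precisely, let $\phi_\kappa$ be the part of $\phi$ with momenta
$|p|\le\kappa$, and let $V_\kappa$ be (\ref{V}) built from
$\phi_\kappa$. Then $V=\lim V_\kappa$ in $L^2(\mu_0)$; the estimates
of part~2 show that the limit exists. We also allow a finite periodic
lattice, where $\phi_\kappa=\phi$.

Expand $\phi$ in independent standard real Gaussian coordinates
$\xi_i$ and write $\partial_i=\partial/\partial\xi_i$. Let $|F|_p$ be
the norm in $L^p(\mu_0)$. Let $\cP_j$ be the closure in $L^2(\mu_0)$
of the real polynomials of degree at most $j$. Nelson's inequality
\cite{Sim} states that
\be
|F|_p\le(p-1)^{j/2}|F|_2,\qquad F\in\cP_j,\quad p\ge2. \label{nelson}
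\ee
Hence all $L^p$ norms with $1\le p<\infty$ are equivalent on $\cP_j$,
and multiplication $\cP_i\times\cP_j\to\cP_{i+j}$ is continuous. The
series ${\cal N}=\sum_i(\xi_i\partial_i-\partial_i^2)$ converges
strongly on $\cP_j$. It multiplies a normal ordered monomial by its
degree, so ${\cal N}V=4V$.

By a {\it solution of order $N$} we mean a continuous real linear
functional $L$ on $\cP_{2N+4}$ such that $L(1)=1$ and
\be
L(\partial_iF-\xi_iF-F\,\partial_iV)=0
\qquad\mbox{for all $i$ and all }F\in\cP_{2N+1}. \label{dyson}
\ee
Its Green functions are
$G_n=L(\phi(x_1)\phi^*(y_1)\cdots\phi(x_n)\phi^*(y_n))$. If $L$ is
invariant under phase rotations, it is equivalent to the list
$G_1,\dots,G_{N+2}$. Then (\ref{dyson}) consists of the first $N+1$
Dyson equations, beginning with
\[
\int dx'\,\lb(xx')\,G_2\binom{x\;x'}{y\;x'}
+\big((m^2-\partial^2-\Sigma_c)*G_1\big)(xy)=\delta(x-y).
\]
The form (\ref{dyson}) keeps its meaning when $\Sigma_c$ diverges.
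The norm of such a functional is
\[
\|L\|^2=\sup_{|F|_2\le1}L(F)^2=\sum_{n=0}^{N+2}\frac1{(n!)^2}
\Big\|(\Delta_c^{-1/2})^{\otimes2n}:\!G_n\!:\Big\|_{L^2}^2,
\]
where $:\!G_n\!:$ is the value of $L$ on the normal ordered product.

Step $N$ of the scheme has two parts.

1. Keep only the {\it positive} solutions of order $N$, those with
\be
L(F^2)\ge0\qquad\mbox{for all }F\in\cP_{N+2}. \label{pos}
\ee

2. Among them take the one of least norm. This is the approximant
$L^N$.

\medskip
We next state the property of $V$ on which convergence rests. For
$X,Y\in\cP_4$ write $X\preceq Y$ if $Y-X$ is an $L^2$ limit of finite
sums of squares of elements of $\cP_2$. Put
\[
(u,\lb v)=\int dx\,dy\,u(x)\lb(xy)v(y),\qquad
\rho=|\phi_\kappa|^2,\qquad Q=\tfrac12(\rho,\lb\rho).
\]
Since $w$ is positive definite, $(u,\lb u)\succeq0$ for every
quadratic expression $u(x)$ in the cutoff fields.

\medskip\noindent
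{\bf Stability condition.} {\it There is a sequence $\ve_N\to0$,
non-increasing for $N\ge16$ and with $\ve_N\ge N^{-1/2}$, with the
following property. Whenever $\ve=\ve_N\le1/4$, there are a cutoff
$\kappa$ and polynomials $E_\pm\in\cP_4$ such that}
\be
\pm(V-Q)\preceq\ve Q+E_\pm,\qquad |E_\pm|_{2N}\le\ve N. \label{stab}
\ee

We assume this condition for the rest of part~1. It implies that the
functional integral exists. Indeed, (\ref{stab}) gives $V\ge-E_-$, so
$\mu_0(V<-j)\le\ve_j^{2j}$ whenever $\ve_j\le1/4$. If $\ve_N\le1/4$,
then $N\ge16$ and
\be
\int e^{-2V}d\mu_0\le e^{2N}+\sum_{j\ge N}e^{2j+2}16^{-j}\le9^N.
\label{nine}
\ee
Jensen's inequality gives $Z=\int e^{-V}d\mu_0\ge1$. The exact
expectation
\[
\langle F\rangle=Z^{-1}\int Fe^{-V}d\mu_0
\]
is a positive solution of every order, by integration by parts in
$\xi_i$.

The positive solutions of order $N$ thus form a non-empty closed
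convex set in a Hilbert space. Hence $L^N$ exists and is unique, and
by uniqueness it is phase invariant. It satisfies
$\|L^N\|\le|e^{-V}|_2$, which is at most $3^N$ when $\ve_N\le1/4$.

The scheme contains perturbation theory. Replace $V$ by $tV$ with
$0<t\le1$, and define a bounded map $R:\cP_j\to\cP_{j+2}$ by
\[
RF=-\sum_i\partial_iV\;\partial_i\,{\cal N}^{-1}
\Big(F-\int F\,d\mu_0\Big).
\]
Equation (\ref{dyson}) gives $L(F)=\int F\,d\mu_0+tL(RF)$ for
$F\in\cP_{2N+2}$. For $F\in\cP_{2n}$ this can be applied $N+2-n$
times. The norms of $L^N$ and $\langle\,\cdot\,\rangle$ stay bounded,
because $e^{-2tV}\le1+e^{-2V}$. Therefore
\be
L^N(F)-\langle F\rangle=O(t^{N+2-n}),\qquad t\to0.
\ee
In particular the propagator is correct through order $N$.

The main result concerns fixed coupling of any size.

\begin{theorem}
Let $n\ge1$, $N\ge16n+20$ and $\ve_N\le1/4$. Every positive solution
$L$ of order $N$ with $\|L\|\le3^N$, and in particular $L^N$,
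satisfies
\be
|L(F)-\langle F\rangle|\le2^{-N/4}\,e^{C_n\ve_NN}\,|F|_2,
\qquad F\in\cP_{2n}. \label{main}
\ee
The constant $C_n$ depends only on $n$.
\end{theorem}

In the proof $\ve=\ve_N$, the letter $C$ denotes absolute constants,
and $e_r(x)=\sum_{j=0}^rx^j/j!$. Since $\ve N\ge\sqrt N$, fixed powers
of $N$ can be absorbed in $e^{C\ve N}$.

We first compare two arbitrary solutions $L$ and $L'$ of order $N$.
Let $\psi$ be a second field with coordinates $\xi_i'$. Let
$M=L\otimes L'$ act on polynomials in $(\phi,\psi)$ of total degree
at most $2N+4$. We use the notation $\cP_j$, $|\cdot|_p$ and
$\preceq$ for two fields as well. Then $\|M\|\le\|L\|\,\|L'\|$.
Define
\[
H_\theta(\phi,\psi)=
H(\phi\cos\theta+\psi\sin\theta,\ \psi\cos\theta-\phi\sin\theta),
\qquad W=V(\phi)+V(\psi).
\]
The rotation preserves the norms $|\cdot|_p$ and the relation
$\preceq$. Its generator is
$D=\sum_i(\xi_i'\partial_i-\xi_i\partial_i')$. On $\cP_j$ the partial
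sums have norm at most $j$ and converge strongly.

\begin{lemma}
If $F=F(\phi)\in\cP_{2n}$, $2n+4r\le2N$ and $\alpha\ge0$, then
\be
L'(F)-L(F)=\frac1{r!\,e_r(\alpha)}\int_0^{\pi/2}
M\big(F_\theta\;DW\;(\alpha+W-W_\theta)^r\big)\,d\theta. \label{diff}
\ee
\end{lemma}

\proof
Let $H$ be a monomial of degree at most $2N$. Apply (\ref{dyson}) for
$L$ to $\xi_i'H$ and for $L'$ to $\xi_iH$, and subtract. The terms
$\xi_i\xi_i'H$ cancel. Summing over $i$ and using continuity, we get
\be
M(DH)=M(H\,DW),\qquad H\in\cP_{2N}. \label{ward}
\ee
Now put $T=\alpha+W-W_\theta$ and $H=F_\theta\,e_r(T)$. The operator
$D-\partial_\theta$ annihilates $F_\theta$ and $W_\theta$, so
$DH=\partial_\theta H+F_\theta\,e_r'(T)\,DW$. Since
$e_r(x)-e_r'(x)=x^r/r!$, equation (\ref{ward}) becomes
\[
\partial_\theta M(H)=M(F_\theta\;DW\;T^r)/r!.
\]
As $V$ is even, $W_{\pi/2}=W$. Thus $H=F(\phi)e_r(\alpha)$ at
$\theta=0$ and $H=F(\psi)e_r(\alpha)$ at $\theta=\pi/2$. Integration
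over $\theta$ gives (\ref{diff}).
\qed

Formula (\ref{diff}) holds for any boundary condition. Positivity is
what makes its right-hand side small. If $L$ and $L'$ are positive,
so is $M$: for $H=\sum_jF_j(\phi)F_j'(\psi)$ we have
$M(H^2)=\sum_{i,j}L(F_iF_j)L'(F_i'F_j')$, the trace of a product of
two non-negative matrices.

A positive functional of finite order need not come from a measure.
Each inequality that we use must therefore be derived from sums of
squares. For even $p$ write $[X]_p=L(X^p)^{1/p}$.

\begin{lemma}
Let $L$ be a continuous functional with $L(1)=1$ which satisfies
{\rm(\ref{pos})}. The following hold as long as all the powers
involved have degree at most $2N+4$ in the fields.
\begin{itemize}
\item[\rm(a)] $|L(X^iY^{p-i})|\le[X]_p^i[Y]_p^{p-i}$. Consequently
$[\,\cdot\,]_p$ is a seminorm, and it does not decrease with $p$.
\item[\rm(b)] If $0\preceq X\preceq Y$, then $L(X^i)\le L(Y^i)$.
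\item[\rm(c)] If $\pm X\preceq Y_\pm$, then
$[X]_p\le[Y_+]_p+2[Y_-]_p$.
\item[\rm(d)] If $X\succeq0$ and the polynomial $f$ is non-negative
on $[0,\infty)$, then $L(f(X))\ge0$.
\item[\rm(e)] $[X]_p\le\|L\|^{1/p}|X|_{2p}$.
\end{itemize}
\end{lemma}

\proof
A non-negative homogeneous polynomial in two real variables is a sum
of squares of homogeneous polynomials. Apply this to
\[
\frac ip\,t^{p-i}x^p+\frac{p-i}p\,t^{-i}y^p\pm x^iy^{p-i}
\]
and optimize over $t>0$. This gives the inequality in (a). The
binomial formula then gives the triangle inequality, and $Y=1$ gives
monotonicity in $p$.

By continuity, $L$ is non-negative on products of squares and of
elements $\succeq0$. So (b) follows from
$Y^i-X^i=(Y-X)\sum_jX^jY^{i-1-j}$. For (c) apply (b) to
$0\preceq X+Y_-\preceq Y_++Y_-$. For (d) use the classical
representation $f=\sigma_0+x\sigma_1$, in which $\sigma_0$ and
$\sigma_1$ are sums of squares and both terms have degree at most
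$\deg f$. Finally, (e) is the inequality $L(X^p)\le\|L\|\,|X^p|_2$.
\qed

Let $k$ be the largest even integer with $4k+8\le2N+4$. Then
$k>N/2-3\ge N/4$. The next lemma shows that the equations force the
growth $i!$ on the moments of $Q$. It is essential that no factor
$C^i$ appears.

\begin{lemma}
Let $L$ be a positive solution of order $N$. Suppose that
$\|L\|\le3^N$, or that $E_\pm$ are constants. Then
\be
L(Q^i)\le i!\,e^{C\ve N},\qquad0\le i\le k. \label{mom}
\ee
\end{lemma}

\proof
Put $b=81\ve N$. Under either hypothesis $[E_-]_{k+2}\le b$, by
(\ref{stab}) and Lemma~2(e). Taking $F=e_k(V)\partial_iV$ in
(\ref{dyson}) gives
\[
L\big(e_k(V)(\xi_i\partial_i-\partial_i^2)V\big)
=-L\big(V^k(\partial_iV)^2\big)/k!\le0.
\]
We sum over the coordinates and use ${\cal N}V=4V$:
\be
\sum_{j=0}^kL(V^{j+1})/j!\le0. \label{virial}
\ee
For even $j$, the sum $V^{j+1}+E_-^{j+1}$ is the product of
$V+E_-\succeq0$ and a non-negative homogeneous polynomial in $V$ and
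$E_-$. Hence $L(V^{j+1})\ge-L(E_-^{j+1})\ge-b^{j+1}$. The terms of
(\ref{virial}) with odd $j$ are non-negative, so each is at most
$be^b$. Thus $L(V^i)\le i!\,e^{2b}$ for even $i\le k$.

Next, $0\preceq(1-\ve)Q\preceq V+E_-$ and $(i!)^{1/i}\ge i/e$. For
even $i$ with $2\le i\le k$ this gives
\[
[Q]_i\le\frac{[V]_i+b}{1-\ve}
\le\frac{(i!\,e^{2b})^{1/i}}{1-\ve}\Big(1+\frac{eb}i\Big).
\]
Raising to the power $i$ proves (\ref{mom}) for even $i$. For odd $i$
use $L(Q^i)^2\le L(Q^{i-1})L(Q^{i+1})$.
\qed

\noindent{\it Proof of Theorem 1.}
Take $L'=\langle\,\cdot\,\rangle$, which has norm at most $3^N$ by
(\ref{nine}). From now on $[\,\cdot\,]_p$ refers to $M=L\otimes L'$.
Let $p$ be the largest even integer with $2np\le k-2$, and set
\[
s=2np,\qquad r=s-2n,\qquad\alpha=\tfrac12s\ln2.
\]
Then $s>N/2-4n-5\ge N/4$ and $r\ge s/2$. We estimate the factors in
(\ref{diff}) in turn.

Put $S=Q(\phi)+Q(\psi)$ and $X=S+1$. The multinomial formula and
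(\ref{mom}) give
\be
M(X^i)\le i!\,e^{C\ve N},\qquad i\le k. \label{momX}
\ee
Let $\rho_\pm=|\phi_\kappa|^2\pm|\psi_\kappa|^2$. The quantity
$I=\frac14(\rho_+,\lb\rho_+)$ is invariant under the rotation, and
\[
S-I=\tfrac14(\rho_-,\lb\rho_-),\qquad
2I-S=\int dx\,dy\,\lb(xy)\,|\phi_\kappa(x)\psi_\kappa(y)|^2.
\]
The first expression is $\succeq0$ because $w$ is positive definite,
and the second because $w$ is non-negative. So
$I\preceq S_\theta\preceq2I$ for all $\theta$, and therefore
\be
\tfrac12S\preceq S_\theta\preceq2S. \label{two}
\ee

By (\ref{momX}) and (\ref{two}), $[S_\theta]_k\le CN$. By Lemma~2(e),
\be
\big[(E_\pm(\phi)+E_\pm(\psi))_\theta\big]_k\le C\ve N. \label{err}
\ee
The rotated form of (\ref{stab}) and Lemma~2(c) now give
\be
[W_\theta-S_\theta]_k\le C\ve N. \label{WS}
\ee
In particular $[W_\theta]_k\le CN$. As a function of $\theta$,
$W_\theta$ is a trigonometric polynomial of degree at most four. Its
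derivative $DW$ at zero is a fixed linear combination of its values
at nine angles. Hence
\be
[DW]_k\le CN. \label{DW}
\ee

The main factor in (\ref{diff}) is a power of $T=\alpha+W-W_\theta$.
Consider first $T_0=\alpha+S-S_\theta$. By (\ref{two}),
\[
u=T_0-(\alpha-X)\succeq0,\qquad v=\alpha+X/2-T_0\succeq0,\qquad
u+v=3X/2.
\]
Since $x^s$ is convex, the expressions
\[
(T_0-u)^s-T_0^s+suT_0^{s-1},\qquad(T_0+v)^s-T_0^s-svT_0^{s-1}
\]
are non-negative homogeneous polynomials in two variables, hence sums
of squares. Multiply the first by $v$ and the second by $u$, add, and
apply $M$:
\[
M\big((u+v)T_0^s\big)\le M\big(v(\alpha-X)^s+u(\alpha+X/2)^s\big).
\]
Using $X\succeq1$ and $u,v\preceq3X/2$, we obtain
\be
M(T_0^s)\le M\big(X(\alpha-X)^s+X(\alpha+X/2)^s\big). \label{ends}
\ee

For $x\ge0$ the binomial formula and the choice of $\alpha$ give
\[
(\alpha+x/2)^s\le2^{-s}e^{2\alpha}s!\,e_s(x)=s!\,e_s(x),\qquad
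(\alpha-x)^s\le\alpha^s+x^s\le2\,s!\,e_s(x).
\]
By Lemma~2(d) and (\ref{momX}), inequality (\ref{ends}) becomes
\[
M(T_0^s)\le3\,s!\,M(Xe_s(X))\le s!\,e^{C\ve N}.
\]
Also $[T-T_0]_s\le C\ve N$ by (\ref{WS}), while
$(s!)^{1/s}\ge N/(4e)$. It follows that
\be
[T]_s\le(s!)^{1/s}e^{C\ve},\qquad[T]_s^r\le s!\,e^{C\ve N}.\label{T}
\ee

The number $r$ is even. Apply the Cauchy--Schwarz inequality, and
then Lemma~2(a) to $F_\theta^2(T^{2n})^{p-1}$ and to $(DW)^2T^r$:
\begin{align*}
|M(F_\theta\,DW\,T^r)|
&\le M(F_\theta^2T^r)^{1/2}\,M\big((DW)^2T^r\big)^{1/2}\\
&\le[F_\theta]_{2p}\,[DW]_s\,[T]_s^r.
\end{align*}
The small factor comes from the denominator of (\ref{diff}). Markov's
inequality for a Poisson variable of mean $\alpha$ gives
\[
e_r(\alpha)\ge\Big(1-\frac\alpha{r+1}\Big)e^\alpha
\ge(1-\ln2)\,2^{s/2}.
\]
We combine these bounds with (\ref{DW}), (\ref{T}),
$s!/r!\le N^{2n}$ and $s>N/2-4n-5$. The result is
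\be
|L(F)-\langle F\rangle|\le
2^{-N/4}e^{C_n\ve N}\max_\theta\,[F_\theta]_{2p}. \label{almost}
\ee
Finally, Lemma~2(e) and (\ref{nelson}) give
\[
[F_\theta]_{2p}\le9^{N/(2p)}|F|_{4p}\le9^{4n}(4p)^n|F|_2,
\]
which proves (\ref{main}).
\qed

Up to (\ref{almost}), the bound on $\|L\|$ was used only to estimate
$E_\pm$, in Lemma~3 and in (\ref{err}). If $E_\pm$ are constants,
(\ref{almost}) therefore holds for every positive solution.

\head{2. The error of the approximants in various dimensions}

It remains to verify (\ref{stab}). Let $\Delta_\kappa$ be the free
propagator of $\phi_\kappa$, and put $c=\Delta_\kappa(xx)$ and
$\ell=(1,\lb1)$. Wick's theorem gives
\begin{align*}
V_\kappa-Q=\frac12\int dx\,dy\,\lb(xy)\Big(&-c\rho(x)-c\rho(y)
-2\Delta_\kappa(xy)\,{\rm Re}\,\phi_\kappa^*(x)\phi_\kappa(y)\\
&+c^2+\Delta_\kappa(xy)^2\Big).
\end{align*}
Since $|\Delta_\kappa(xy)|\le c$, we have
$\pm(V_\kappa-Q)\preceq2c(1,\lb\rho)+c^2\ell$. Now use
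$(u,\lb u)\succeq0$ with $u=\rho-2c/\ve$. For $0<\ve\le1$ this yields
\be
\pm(V_\kappa-Q)\preceq\ve Q+3c^2\ell/\ve. \label{wick}
\ee
Only $V-V_\kappa$ requires a separate treatment in each case.

\bigskip
i) $d=2$. Let $w$ have finite total mass $\lb$. This includes the
local theory. The constants $K$ in this case depend only on $m$.

Write $V=\int w(dz)V^z$, where $V^z$ is the interaction at fixed
separation $z$, with spatial weight $g_z(x)=g(x)g(x+z)$. Put
$\hat\Delta(p)=(p^2+m^2)^{-1}$, and let $\hat\Delta_>$ be its
restriction to $|p|>\kappa$. In $V^z-V^z_\kappa$ at least one of the
four momenta exceeds $\kappa$. Wick's theorem and Young's convolution
inequality give
\begin{align*}
|V^z-V_\kappa^z|_2^2
&\le K\int dq\,|\hat g_z(q)|^2\,
(\hat\Delta_>*\hat\Delta*\hat\Delta*\hat\Delta)(q)\\
&\le K|\Lambda|\,\|\hat\Delta_>\|_{L^{4/3}}\|\hat\Delta\|_{L^{4/3}}^3
\le K|\Lambda|\,\kappa^{-1/2}.
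\end{align*}
Choose $\kappa=N^8$. Then $c\le K\ln N$, and (\ref{nelson}) gives
$|V-V_\kappa|_{2N}\le K\lb|\Lambda|^{1/2}$. Also
$\ell\le\lb|\Lambda|$. By (\ref{wick}), condition (\ref{stab}) holds
with
\[
E_\pm=3c^2\ell/\ve\pm(V-V_\kappa),\qquad
\ve_N=K(1+\lb)(1+|\Lambda|)^{1/2}N^{-1/2}\ln N,
\]
once $K$ is large enough. In the range of $N$ given in Theorem~1 we
obtain, for $F\in\cP_{2n}$,
\be
|L^N(F)-\langle F\rangle|\le2^{-N/4}
\exp\Big(C_nK(1+\lb)\sqrt{(1+|\Lambda|)N}\,\ln N\Big)|F|_2.
\label{d2}
\ee
The cutoff $\kappa$ belongs to the proof only. The scheme itself has
no ultraviolet cutoff.

The dependence on the volume in (\ref{d2}) is explicit, so the
spatial cutoff can be removed together with the truncation. At step
$N$ use a region $\Lambda_N$ with $|\Lambda_N|=o(N/\ln^2N)$. The error
relative to the exact theory in $\Lambda_N$ is still at most
$2^{-N/4+o(N)}|F|_2$. Whenever the Green functions in $\Lambda_N$
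have an infinite volume limit, the approximants converge to it.

\bigskip
ii) $d=3$. Let $g$ be a function of class $C^1$ and $w$ a function of
class $C^2$. Now $K$ may depend on $m$, $g$ and $w$. By Bochner's
theorem,
\[
\lb(xy)=\int\nu(df)\,f(x)f(y),\qquad\int\nu(df)\,(1+|q|)^2<\infty,
\]
where $\nu\ge0$ and $f$ runs over the functions $g(x)\cos qx$ and
$g(x)\sin qx$.

Put $\zeta=\Delta_c^{-1/2}\phi$. For a self-adjoint Hilbert--Schmidt
operator $A$ let $\Phi_A=\;:\!(\zeta,A\zeta)\!:$. This is a sum of
independent centred exponential variables, weighted by the
eigenvalues of $A$. Bernstein's inequality \cite{Ver} gives
\be
|\Phi_A|_{4N}\le C\big(\sqrt N\,\|A\|_{HS}+N\|A\|\big). \label{bern}
\ee

Let $P$ project on momenta $|p|\le\kappa$. Take
$A=\Delta_c^{1/2}f\Delta_c^{1/2}$ and $B=PAP$. By Wick's theorem,
\[
V=\frac12\int\nu(df)\,\big(\Phi_A^2-2\Phi_{A^2}-{\rm tr}\,A^2\big),
\]
and $V_\kappa$ is the same expression with $B$ in place of $A$. With
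$Y=\Phi_{A-B}$ we have
\begin{align*}
V-V_\kappa&=\int\nu(df)\big(\Phi_BY+\tfrac12Y^2\big)+U,\\
U&=-\int\nu(df)\big(\Phi_{A^2-B^2}+\tfrac12{\rm tr}(A^2-B^2)\big).
\end{align*}

Each of the two norms of $A-B=(1-P)A+PA(1-P)$ is at most twice that
of $(1-P)A$. Multiplication by $f$ has norm at most $K(1+|q|)$ on the
Sobolev space $H^1$, and $\hat\Delta\in L^2$. Therefore
\begin{align*}
\|(1-P)A\|&\le\|(1-P)\Delta_c\|\,\|\Delta_c^{-1/2}f\Delta_c^{1/2}\|
\le K(1+|q|)\kappa^{-2},\\
\|(1-P)A\|_{HS}^2&\le K\|f\|_{L^2}^2\|\hat\Delta_>\|_{L^2}
\|\hat\Delta\|_{L^2}\le K\kappa^{-1/2}.
\end{align*}
In the same way $\|A\|_{HS}\le K$. Choose $\kappa=N^{2/5}$. Using
(\ref{bern}) and $A^2-B^2=A(A-B)+(A-B)B$, we find
\[
c\le KN^{2/5},\qquad|Y|_{4N}\le K(1+|q|)N^{2/5},\qquad
|U|_{2N}\le KN^{2/5}.
\]

Write $\rho(f)=\int f\rho$. Then $\Phi_B=\rho(f)-c\int f$ and
$Q=\frac12\int\nu(df)\rho(f)^2$. Completing squares gives
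\[
\pm\Phi_BY\preceq\frac\ve4\rho(f)^2
+\Big(\frac1\ve+\frac12\Big)Y^2+\frac{c^2}2\Big(\int f\Big)^2.
\]
We integrate this over $\nu$ and add (\ref{wick}) with $\ve/2$ in
place of $\ve$. The first part of (\ref{stab}) follows, with
\[
E_\pm=\frac{7c^2\ell}\ve+\frac2\ve\int\nu(df)\,Y^2\pm U,\qquad
|E_\pm|_{2N}\le\frac{KN^{4/5}}\ve.
\]
So we may take $\ve_N=KN^{-1/10}$. For large $N$, Theorem~1 gives
\be
|L^N(F)-\langle F\rangle|\le2^{-N/4}\exp\big(C_nKN^{5/6}\big)|F|_2,
\qquad F\in\cP_{2n}.
\ee

\bigskip
iii) The lattice, any $d\ge0$. Let $\Lambda$ be a finite periodic
lattice with spacing $a$ and volume $|\Lambda|$. Take the local
interaction with $\lb>0$ and $g=1$, and read $\int dx$ as
$a^d\sum_x$. The bare squared mass is $m^2-2\lb c$, where
$c=\Delta_c(xx)$. It takes every real value as $m^2$ runs over
$(0,\infty)$, because $c\to\infty$ as $m\to0$. Double well potentials
are thus included.

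Here $V=V_\kappa$. By (\ref{wick}), condition (\ref{stab}) holds with
the constants $E_\pm=\ve N$ and
\[
\ve_N=\sqrt{\beta/N},\qquad\beta=1+3\lb|\Lambda|c^2.
\]
In this case the norm condition can be dropped.

\begin{theorem}
On the lattice, let $L$ be any positive solution of order
$N\ge\max(16n+20,16\beta)$. Let $F$ be a product of $2n$ fields $\phi$
or $\phi^*$, each smeared with a function of unit $L^2$ norm. Then
\be
|L(F)-\langle F\rangle|\le(|\Lambda|/\lb)^{n/2}\,2^{-N/4}
\exp\big(C_n\sqrt{\beta N}\big). \label{lat}
\ee
\end{theorem}

\proof
Since $E_\pm$ are constants, (\ref{almost}) applies. By polarization
it is enough to treat $F=h^{2n}$, where $h={\rm Re}\int f^*\phi$ and
$\|f\|_{L^2}=1$. Both $\int\rho+h^2$ and $\int\rho-h^2$ are sums of
squares of linear forms. Hence
\[
h^4\preceq\Big(\int\rho\Big)^2\preceq|\Lambda|\int\rho^2
=2|\Lambda|Q/\lb.
\]
By (\ref{two}), $h_\theta^4\preceq4|\Lambda|X/\lb$. Lemma~2(b) and
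(\ref{momX}) then give
\[
[F_\theta]_{2p}=M(h_\theta^{4np})^{1/(2p)}
\le(CN|\Lambda|/\lb)^{n/2}.
\]
Inserting this in (\ref{almost}) proves (\ref{lat}).
\qed

For real $F$, the least and greatest values of $L(F)$ over positive
solutions are given by finite semidefinite programs. They enclose
$\langle F\rangle$, and (\ref{lat}) bounds their distance from it.
Geometric decay of the bound sets in when $N$ exceeds a constant
multiple of $\beta$. For $d=2$, at fixed $m$, $\lb$ and volume, this
order grows only as $\ln^2(1/a)$ in the continuum limit.

\bigskip
Finally we show that the rate in Theorem~2 cannot be replaced by one
faster than geometric. Take a single site and return to the family
(\ref{family}), with the bare mass in $\omega$. For a polynomial $F$
let $\bar F(x)$ be its phase average, a polynomial in $x=|\phi|^2$.
Put $J_\pm(F)=\int_{\pm x>0}\bar F\omega\,dx$. Both functionals
satisfy (\ref{dyson}), which reduces to
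$\int_{\pm x>0}(x^{j+1}\omega)'dx=0$.

Let $F\in\cP_{N+2}$. The phase average of $F^2$ is non-negative for
$x\ge0$ and has the form $\sum_{j\le N+2}b_j(x/\sqrt N)^j$. Expansion
in Legendre polynomials bounds $\max|b_j|$ by $K^N$ times the mean of
this polynomial over $[0,\sqrt N]$. On that interval
$\omega\ge K^{-N}$. Moreover
$\int_{-\infty}^0|x/\sqrt N|^j\omega\,dx\le K^N$ for $j\le N+2$.
Enlarging $K$, which depends only on $\omega$, we get
\[
|J_-(F^2)|\le K^NJ_+(F^2).
\]
So $J_++K^{-N}J_-$, once normalized, is a positive solution of order
$N$. Since $J_-(|\phi|^2)<0<J_-(1)$, its propagator lies below the
exact one by at least a constant times $K^{-N}$.

\head{Conclusion}

For the models of part~2, positivity with a bound on the norm solves
the boundary condition problem for the Schwinger equation. It can be
imposed at a finite order, it is compatible with perturbation theory,
and it selects the Green functions of the functional integral with a
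geometrically small error. The leading exponent of the bound does not
depend on the parameters of the model. It comes from the factors
$1/2$ and $2$ in (\ref{two}), which reflect only the quartic form of
the interaction.

The local theories in $d\ge3$ are covered only on a lattice, and
infinite volume is reached only through growing bounded regions.
Negative coupling, where the non-perturbative solutions of \cite{RS}
for $d=2$ and $d=3$ were found, is outside our assumptions. Our
estimates concern the order of the truncation and say nothing about
the cost of solving it. We do not know whether the norm condition can
be dropped in the continuum, nor what the best constant is in place
of $2^{-1/4}$.

\end{document}
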